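\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\GG}{\mathscr G}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\LL}{\mathscr L}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Supp}{Supp}

\title{Projectivity of crepant resolutions \\ and of threefolds with nef canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

On a compact K\"ahler manifold no effective curve is homologous to zero. This work is about the converse for Moishezon manifolds.

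Werner proved the converse for small resolutions of projective threefolds with isolated singularities (\cite{We}, Theorems 3.1 and 11.1). He wanted to decide which of certain threefolds with $c_1=0$ are K\"ahler. In his situation the manifold maps birationally to a projective variety, and only finitely many curves need to be examined.

\bigskip

What is known without these assumptions?

Peternell \cite{Pe} showed that on a non-projective Moishezon threefold, the sum of an effective curve and a positive current is nullhomologous. Koll\'ar (\cite{Ko2}, \S5.1) found a curve $C$ such that $-C$ is a limit of effective classes. Villalobos-Paz \cite{VP} proved this in every dimension, with $C$ rational, and Hacon, Li and Xie \cite{HLX} have an analogue for Fujiki's class $\mathcal C$. All of these criteria involve a limit or a current. None of them yields an actual nullhomologous curve, and the question of when one exists is raised again in \cite{BS}.

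We show that Werner's criterion holds for \emph{every smooth Moishezon threefold with nef canonical bundle}, in particular for every one with $c_1=0$. No map to a projective variety is assumed. In \emph{every dimension} we prove it for all crepant resolutions of projective varieties, whatever the singularities, and more generally for smooth minimal models of relative dimension at most two over a projective base.

\bigskip

Chapter \ref{ch1} states the result. Chapter \ref{ch2} treats manifolds over a projective base by means of the minimal model program. This leaves the threefolds with $c_1=0$, which are the main difficulty.

In Chapter \ref{ch3} we use Koll\'ar's analytic flops \cite{Ko1} to reduce to a projective Calabi--Yau threefold, a flopping curve $C$, and a nef class $D$ with $D.C=c_2.D=0$. The Morrison--Kawamata cone conjecture predicts that $D$ can be chosen semiample, which would finish the proof. For rational nef classes, semiampleness is the subject of \cite{Og,Wi,LOP} and of the recent preprint \cite{OA}. Our class may be irrational, and we use neither the cone conjecture nor \cite{OA}.

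Instead, Chapter \ref{chapter4} derives an inequality for Euler characteristics from the equation $c_2.D=0$. In Chapter \ref{ch5} we apply it to sheaves of differential operators, and find that there are few functions on the infinitesimal neighborhoods of a $D$-trivial curve. Chapter \ref{ch6} completes the proof.

\bigskip

Several ideas are borrowed. Playing the Euler characteristic of a bundle against that of its dual when $c_2.D=0$ goes back to Wilson \cite{Wi} and Lazi\'c--Oguiso--Peternell \cite{LOP}. We kill $H^2$ by restricting to an ample surface as in \cite{Ku}, and produce $H^1$ from a negative curve as in \cite{dFKL}. Lengths of extremal rays are used in the manner of Shokurov and Birkar \cite{Bi}, and lattice points near an irrational nef class as in \cite{DF}.

\chapter{Problem statement}\label{ch1}

Let $X$ be a Moishezon manifold of dimension $n$. We regard it as a smooth proper algebraic space over $\mathbb C$; there is a birational morphism $p\colon U\to X$ from a projective manifold.

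From now on, curves and surfaces are irreducible. We write $N^1$ and $N_1$ for the real vector spaces of divisors and 1-cycles modulo numerical equivalence. A class is \emph{nef} if it has non-negative degree on every curve. Pullbacks of classes are often left out of the notation.

A 1-cycle on $X$ is nullhomologous over $\mathbb Q$, written $\simeq0$, exactly when it is numerically trivial (\cite{Ko3}, \S1). In condition 3 below it makes no difference whether the coefficients are integers or real numbers.

\begin{thm}\label{main}
Let $X$ be a Moishezon manifold of dimension $n$ that satisfies one of the following:
\begin{enumerate}[label=\alph*)]
\item $n=3$ and $K_X$ is nef.
\item $K_X$ is nef and $\kappa(X)\ge n-2$.
\item There is a morphism $\pi\colon X\to V$ onto a projective variety with $\dim V\ge n-2$, and $K_X$ has non-negative degree on the curves contracted by $\pi$.
\end{enumerate}
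Then these statements are equivalent:
\begin{enumerate}[label=\arabic*.]
\item $X$ is projective.
\item Some divisor has positive degree on every curve (in case c: on every contracted curve).
\item The curves on $X$ satisfy no nontrivial relation $\sum n_iC_i\simeq0$ with all $n_i\ge0$.
\end{enumerate}
\end{thm}

The implications ``$1\Rightarrow2\Rightarrow3$'' are immediate; in case c, note that an effective nullhomologous cycle is contracted by $\pi$. The problem is to prove ``$3\Rightarrow1$.''

\begin{cor}
A crepant resolution of a normal projective variety is projective if and only if no nonzero effective sum of exceptional curves is nullhomologous. This applies to every small resolution of a normal hypersurface, complete intersection or double cover of projective space, in any dimension.
\end{cor}

Case c contains Werner's Theorems 3.1 and 11.1, because a curve of negative canonical degree on a smooth threefold moves.

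\bigskip

We use freely the negativity lemma, the cone theorem and the three-dimensional minimal model program \cite{KM}, three-dimensional log abundance \cite{KMM}, and the vanishing theorems and volumes of \cite{Laz}. Three further tools will recur.

The \emph{rational span} of a class $D$ is the smallest subspace defined over $\mathbb Q$ that contains $D$. A curve orthogonal to $D$ is orthogonal to its rational span.

If $\Gamma$ is a curve of least degree in an extremal ray of a projective $n$-fold, then $(K+\Theta).\Gamma\ge-2n$ for every klt boundary $\Theta$ \cite{Ka}. We call this the \emph{length bound}.

Let $w$ be a divisorial valuation centered at the maximal ideal $\mathfrak m$ of a $d$-dimensional local ring of a normal variety or algebraic space. \emph{Izumi's inequality} \cite{Iz} gives a constant $c$ with $\{w\ge ck\}\subset\mathfrak m^k$ for all $k$. Hence any two such valuations are bounded by multiples of each other, and $\{w\ge k\}$ has colength at least $c'k^d$ for some $c'>0$.

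\chapter{Manifolds over a projective base}\label{ch2}

Let $\pi\colon X\to V$ be a morphism to a projective variety. Curves contracted by $\pi$ are called \emph{vertical}; they span $N_1(X/V)$.

\begin{lem}\label{descend}
Let $\Delta\ge0$ be an $\mathbb R$-divisor on $X$ such that $L=K_X+\Delta$ is nef over $V$. Suppose that $(U,p^*\Delta)$ is klt and has a good minimal model over $V$. Then $\pi$ factors through a morphism to a projective variety $V'$ that contracts exactly the vertical curves of $L$-degree $0$.
\end{lem}

\begin{proof}
Let $Y$ be the minimal model and $L_Y$ its log canonical class. On a common resolution, the pullback of $K_U+p^*\Delta$ equals both $L+E$ and $L_Y+E'$, where $E\ge0$ is exceptional over $X$ and $E'\ge0$ is exceptional over $Y$. The negativity lemma over $X$ gives $E'\ge E$, and over $Y$ it gives $E\ge E'$. So the pullback of $L$ is semiample over $V$. The morphism it defines is constant on the fibers over $X$, and therefore descends to $X$.
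\end{proof}

A projective klt pair has a good minimal model over $V$ if its very general fiber has one (\cite{HX}, Theorem 2.12; see \cite{LZ} for real coefficients). So the hypothesis on minimal models in the lemma holds whenever the general fiber has dimension at most 2.

\begin{thm}\label{relative}
Theorem \ref{main} holds in case c.
\end{thm}

\begin{proof}
Assume condition 3. We may take $V$ normal and the fibers connected. If there are no vertical curves, then $X=V$. Otherwise we use induction on $\dim N_1(X/V)$.

If $K_X\not\equiv_V0$, Lemma \ref{descend} with $\Delta=0$ lowers this dimension. So let $K_X\equiv_V0$. Applying the lemma to small multiples, it is enough to find \emph{an effective $\mathbb R$-divisor whose class in $N^1(X/V)$ is nef and nonzero}.

By condition 3, the cone generated by the vertical curves is not all of $N_1(X/V)$. So there is a nef class $D\ne0$ in $N^1(X/V)$. The general fiber $F$ is a projective manifold of dimension at most 2 with $K_F\equiv0$. There are three cases.

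\medskip
1. \emph{$F$ is a point, or $D|_F$ is big.} Then $D$ is big over $V$, so it is the class of an effective divisor.

\medskip
2. \emph{$D|_F$ is not big, and is a multiple of a rational class.} If $D|_F\equiv0$, put $T=V$. Otherwise $F$ is a surface, and $D|_F$ is proportional to the fiber of a genus one fibration on $F$. Exactly one vertical curve of $D$-degree $0$ then passes through a general point of $X$. These curves are the general fibers of a rational map $X\dashrightarrow T$ over $V$, with $\dim T=\dim V+1$.

After flattening we have a smooth projective model of $T$, again called $T$, and a normal projective modification $U'$ of $X$ such that $U'\to T$ is equidimensional with connected fibers, say of dimension $e$. Let $A$ be ample on $U'$. The number $D.A^{e-1}$ vanishes on the general fiber. Since $D$ is nef on the fibers, it vanishes on each component of each fiber. Hence $D$ is numerically trivial on all fibers.

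By \cite{Le}, Theorem 1.2, $D$ is numerically the pullback of a class on $T$. This class is big over $V$, because the general fiber of $T\to V$ is a point or a curve on which it has positive degree. So $D$ is again the class of an effective divisor.

\medskip
3. \emph{$F$ is a surface, and $D|_F$ spans an irrational ray of square $0$.} Let $\LL\subset N^1(X/V)$ be the rational span of $D$. The intersection form on its image in $N^1(F)$ is not negative semidefinite, since otherwise its radical would be the line through $D|_F$, which would then be rational. So $\LL$ contains classes that are big over $V$.

Choose effective $\mathbb Q$-divisors $\Delta_0,\dots,\Delta_d$, big over $V$, whose classes lie in $\LL$ and span it affinely. Take them so small that each $(U,\Theta_i)$ is klt, where $\Theta_i=p^*\Delta_i$. Let $\Delta$ and $\Theta$ be the averages. We claim that $\Delta+tD$ is nef over $V$ for large $t$. It is also big over $V$, so this will finish the proof.

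Let $U'$ be obtained from $U$ by steps of a $(K+\Theta)$-program over $V$ whose rays are all orthogonal to $\LL$. On $U'$ the boundaries $\Theta_i$ are still klt, $D$ is still nef over $V$, and Cartier classes in $\LL$ are still Cartier. Let $\Gamma$ be a curve of least degree in a $(K+\Theta)$-negative ray of $U'$ over $V$. The numbers $(K+\Theta_i).\Gamma$ are at least $-2n$ and have negative average, so they are bounded. Hence the linear form that $\Gamma$ induces on $\LL$ lies in a finite set independent of $U'$. There is thus a $\delta>0$, independent of $U'$, with
\[
D.\Gamma=0\qquad\text{or}\qquad D.\Gamma\ge\delta .
\]

Fix $t>2n/\delta$. By induction, every step of a $(K_U+\Theta+tD)$-program over $V$ is orthogonal to $D$, and hence to $\LL$. The class $\Theta+tD$ is represented over $V$ by a big klt boundary, so a program with scaling ends in a minimal model \cite{BCHM}. Now
\[
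K_U+\Theta+tD\equiv_Vp^*(\Delta+tD)+K_{U/X}.
\]
The exceptional divisor $K_{U/X}$ is fixed, so it is contracted. Thus $\Delta+tD$ is nef on the minimal model. As all steps were orthogonal to this class, it is nef on $X$ over $V$.
\end{proof}

Now suppose that $K_X$ is nef and $n\ge3$; Moishezon manifolds of smaller dimension are always projective. If $\kappa(X)\ge n-2$, then $U$ has a good minimal model, because the general fiber of its Iitaka fibration has one \cite{Lai}. Lemma \ref{descend}, with $V$ a point, gives a morphism onto a projective variety of dimension $\kappa(X)$. So case b follows from case c.

For $n=3$, abundance leaves only the case $K_X\equiv0$. It occupies the rest of this work.

\chapter{Reduction to a single flop}\label{ch3}

From here on we suppose that some non-projective smooth Moishezon threefold with $K\equiv0$ satisfies condition 3, and we seek a contradiction.

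\begin{prop}\label{flop}
There is then a smooth projective threefold $Y$ with $K_Y\equiv0$, containing curves $C=C_1,\dots,C_s$ whose classes lie on one ray, such that:
\begin{enumerate}[label=(\Alph*)]
\item $\bigcup C_l$ is the exceptional set of a birational morphism $Y\to Y_0$ to a normal algebraic space.
\item No nonzero effective real 1-cycle made from curves other than the $C_l$ has its class on the line $\mathbb RC$.
\item No nonzero semiample class is orthogonal to $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the given threefold and $X_{\min}$ a projective minimal model. Both are terminal with nef canonical class, so they are isomorphic in codimension 1. Let $|H|$ be the transform on $X$ of a very ample system on $X_{\min}$. It has no fixed components, so only finitely many curves have negative $H$-degree. If there are none, the negativity lemma shows that $X\to X_{\min}$ is a morphism, and $X$ is projective by Theorem \ref{relative}.

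By condition 3, the classes of nonzero effective cycles form a convex cone not containing $0$. Choosing supporting hyperplanes one after another, we get a lexicographic order $\succ$ on $N_1(X)$ in which all curves are positive. Among the $H$-negative curves, choose $C$ so that $c=C/(-H.C)$ is smallest. Let $C_1,\dots,C_s$ be all the curves on the ray of $C$. Every other curve $\Gamma$ satisfies
\[
\Gamma+(H.\Gamma)\,c\succ0 .
\]
The left side is linear in $\Gamma$ and vanishes on $\mathbb RC$. So (B) holds on $X$.

Following \cite{Ko1}, \S4, we contract the $C_l$. Let $J$ be the intersection of the primary components along the $C_l$ of the ideal of two general members of $|H|$. The map $\OO(-H)^{\oplus2}\to J/J^2$ is generically surjective, and $-H$ is ample on $\bigcup C_l$. So the exceptional divisor of the blow-up of $J$ has ample conormal bundle, and can be contracted to points \cite{Ar}.

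By \cite{Ko1}, \S2, the flop $X^+$ of this contraction exists and is smooth, and $H$ is positive on the new curves. Identify $N_1(X^+)$ with $N_1(X)$. Classes orthogonal to $C$ descend to the contraction. Hence the new curves lie on the ray of $-C$, and every other curve keeps its class modulo $\mathbb RC$. So (B) holds for the new curves on $X^+$, and $X^+$ satisfies condition 3.

We repeat this step. Sequences of $H$-flops are finite (\cite{Ko1}, \S4), so we reach a projective threefold. Let $Y$ be the first one, and let $C_l$ now denote its new curves. A morphism from $Y$ to a projective variety that contracts these curves induces a morphism on the preceding threefold. That threefold is not projective, so the morphism is constant by Theorem \ref{relative}. This proves (C).
\end{proof}

The $C_l$ are rational and do not move. So $Y$ is not covered by a torus, or by the product of a K3 surface and an elliptic curve. By the Beauville--Bogomolov theorem $\pi_1(Y)$ is finite, and $K_Y\sim0$. A rational nef class on $Y$ is semiample if it is effective \cite{KMM}, or if it has positive product with $c_2(Y)$ (\cite{Og}, 2.7, applied to the universal cover).

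If an extremal ray of $\NE(Y)$ is negative on some effective divisor, it is spanned by a curve and has a birational contraction. Writing $C$ as a sum of extremal classes, we get
\begin{equation}\label{dec}
C=\gamma+\sum_ia_i\Gamma_i,\qquad a_i>0,
\end{equation}
where $\gamma\in\NE(Y)$ is non-negative on all effective divisors, and the curves $\Gamma_i$ span contractible rays. By (C) no $\Gamma_i$ is one of the $C_l$. So $\gamma\ne0$ by (B), and $\gamma$ is positive on every big class.

By (B), the class $C$ is not in the interior of $\NE(Y)$. We fix a nef class $D\ne0$ with $D.C=0$. Then $D.\gamma=D.\Gamma_i=0$. In particular $D^3=0$.

\begin{prop}
We have $c_2(Y).D=0$.
\end{prop}

\begin{proof}
By Miyaoka \cite{Mi}, $c_2.D\ge0$. Suppose it is positive, and let $\LL$ be the rational span of $D$. It is orthogonal to $C$ and the $\Gamma_i$, hence to $\gamma$, so it contains no big class. We will find a rational nef class in $\LL$ that is positive on $c_2$, contradicting (C). We may assume $\dim\LL>1$.

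First, $D^2.v=0$ for all $v\in\LL$. Indeed, if $D^2.v>0$, choose $A$ so that $A$ and $A-v$ are ample. Siu's inequality gives
\[
\vol(tD+v)\ge(tD+A)^3-3(tD+A)^2.(A-v)=3t^2D^2.v+O(t),
\]
so $tD+v$ would be big for large $t$.

Let $H\subset Y$ be a smooth very ample surface. Some $v\in\LL$ has $D.v.H>0$; otherwise, by the Hodge index theorem, $\mathbb RD$ would be the radical of the rational form $x.y.H$ on $\LL$. Then $(tD+v)|_H$ is big for large $t$. Scaling this class down, we find a nonempty bounded open set $O\subset\LL$ such that for all $v\in O$:
\begin{itemize}
\item $v|_H$ is the sum of an ample class and a klt boundary on $H$;
\item $v+H$ is ample, and $|D.v^2|<c_2.D/12$.
\end{itemize}
By Kronecker's theorem there are integral classes $B=tD+v$ with $v\in O$ and $t$ arbitrarily large. The Kawamata--Viehweg theorem gives $H^1(H,K_H+B|_H)=0$ and $H^2(Y,B+H)=0$. Hence $H^2(Y,B)=0$, and
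\[
h^0(B)\ge\chi(B)=t\left(\tfrac12D.v^2+\tfrac1{12}c_2.D\right)+O(1)>0 .
\]
These effective classes span a rational subspace that contains $D$. So $\LL$ has a basis of effective divisors $B_1,\dots,B_d$.

Let $u=\sum\lambda_iB_i$ with $1\le\lambda_i\le2$. Let $\Gamma$ be a curve of least degree in a $u$-negative extremal ray. The numbers $B_i.\Gamma$ are bounded below by the length bound, hence also above. So $D.\Gamma$ takes only finitely many values. None of them is $0$, because $\Gamma$ is not orthogonal to $\LL$. Thus for large $t$ all the classes $u+tD$ are nef and positive on $c_2$. Some of them are rational.
\end{proof}

Call a closed set \emph{$D$-trivial} if $D$ has degree $0$ on all of its curves.

\begin{prop}
There are only finitely many $D$-trivial surfaces in $Y$. A sequence of flops and divisorial contractions, all within these surfaces and their transforms, contracts every one of them.
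\end{prop}

\begin{proof}
Let $H$ be ample, and let $M\ne0$ be an effective $\mathbb Q$-divisor with $D$-trivial support. If $M^2.H\ge0$, then $D$ is proportional to $M$ by the Hodge index theorem. So $D$ is semiample, contrary to (C). A linear relation among the $D$-trivial surfaces would read $M\equiv M'$ with no common components, and then $M^2.H=M.M'.H\ge0$. So these surfaces are linearly independent.

Let $S$ be their sum, and run the $(K_Y+\epsilon S)$-program. Every contracted curve lies in the transform of $S$. So $D$ stays nef, and that transform stays $D$-trivial. At the end the transform of $S$ is nef, so it is zero by the same argument.
\end{proof}

Call the result $Y'$. It is a $\mathbb Q$-factorial projective threefold with canonical singularities and $K_{Y'}\sim0$. The class $D$ is nef on $Y'$, and \emph{$Y'$ contains no $D$-trivial surface}. We fix a smooth projective common resolution
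\[
Y\xleftarrow{\ p\ }U\xrightarrow{\ q\ }Y'
\]
such that $p$ and $q$ are isomorphisms outside a $D$-trivial closed subset of $U$. The two pullbacks of $D$ agree. From now on $H$ denotes twice a fixed very ample divisor on $Y'$.

\chapter{Euler characteristic calculations}\label{chapter4}

We start with two lemmas.

\begin{lem}\label{noether}
Let $D$ be a nef class and $L$ any class on a projective scheme. Suppose that on each subvariety of positive dimension, $L+\tau D$ is big or nef for some $\tau$. Then $L+\tau D$ is nef for $\tau\gg0$.
\end{lem}

\begin{proof}
If $L+\tau_0D$ is big on a component, then the curves of that component on which some $L+\tau D$ with $\tau\ge\tau_0$ is negative lie in a fixed proper closed subset. Now use Noetherian induction.
\end{proof}

\begin{lem}\label{surface}
Let $A\in|H|$ be very general, and let $\tilde A=q^{-1}A$. Then $A$ contains no $D$-trivial curve, and $T_U|_{\tilde A}$ is semistable of slope $0$ with respect to $D$.
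\end{lem}

\begin{proof}
A family of $D$-trivial curves of dimension at least 3 would contain a one-dimensional family through a point. This would sweep out a surface, which is $D$-trivial by the Hodge index theorem. So the $D$-trivial curves form countably many families of dimension at most 2. Each curve imposes at least 3 conditions on $|H|$, and the first claim follows.

For the second we use the argument of Bogomolov's restriction theorem (cf.\ \cite{Lan}). The bundles $T_U$ and $p^*T_Y$ agree outside a $D$-trivial set. Hence $\ch_2(T_U).D=0$ and $K_U.H.D=0$.

Let $\QQ$ be a torsion-free quotient of $T_U|_{\tilde A}$ of rank $\rho$, and let $\GG$ be the kernel of $T_U\to\QQ$. Then
\[
c_1(\GG)=-\rho H-K_U,\qquad 2\ch_2(\GG).D=\rho H^2.D-2c_1(\QQ).D .
\]
Take ample rational classes $H'$ and $D'$ on $U$ close to $H$ and $D$. Let $r_i$ and $\mu_i$ be the ranks and slopes of the Harder--Narasimhan factors of $\GG$ with respect to $H'.D'$. By generic semipositivity \cite{Mi}, subsheaves of $T_U$ have degree at most $0$. Since $T_U(-H)\subset\GG\subset T_U$, this gives
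\[
0\le-\mu_i\le(H+K_U).H'.D' .
\]
Bogomolov's inequality and the Hodge index theorem, applied to each factor, yield
\[
2\ch_2(\GG).D'\le\frac{\sum r_i\mu_i^2}{H'^2.D'}
\le\frac{\big((H+K_U).H'.D'\big)\big((\rho H+K_U).H'.D'\big)}{H'^2.D'} .
\]
In the limit, $2\ch_2(\GG).D\le\rho H^2.D$. So $c_1(\QQ).D\ge0$.
\end{proof}

Outside a finite set, $Y'$ has only transversal Du Val singularities \cite{Re}. There it has smooth orbifold charts that are \'etale in codimension 1. By \cite{Mu}, \S2, there is a finite cover $f\colon\hat Y\to Y'$, with $\hat Y$ normal, that locally factors through these charts.

Let $M=\OO_{Y'}(-H)$. Over the smooth locus of $Y'$, consider the bundle of differential operators $M\to M$ of order at most $j$, as a left $\OO$-module. Let $\EE_j$ be the reflexive extension of its pullback to $\hat Y$. Define $\hat T$ in the same way from the tangent bundle. Outside a finite set, both sheaves are pulled back from the charts. So there they are locally free, and $\EE_j$ is filtered with quotients $\Sym^i\hat T$, $0\le i\le j$.

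In the rest of this chapter, $(W,\EE)$ is either $(\hat Y,\EE_j)$ or $(Y',\OO)$, and $A$ also denotes the preimage of $A$ in $W$. This is a normal surface along which $\EE$ is locally free. The sheaf $\EE$ has trivial determinant and the following properties.
\begin{enumerate}[label=(\roman*)]
\item Let $P$ be an ample rational class on $Y'$. Then $\EE$ is semistable on the preimage of a general curve cut out by two high multiples of $P$. This is generic semipositivity together with $K_{Y'}\sim0$.
\item Each $\Sym^k\EE|_A$ is semistable of slope $0$ with respect to $D$. Indeed, $\hat T$ and $T_U$ agree on a common resolution of $A$ and $\tilde A$ away from $D$-trivial curves. Pullbacks, extensions and tensor products preserve semistability of slope $0$ (see \cite{GKP} for real nef classes).
\item The number $c_2(\EE).P$, computed on a general surface in a multiple of $P$, extends to a linear form on $N^1(Y')$ that vanishes on $D$. Indeed, it is a multiple of $c_2(\hat T).P$. On a suitable resolution, $\hat T$ modulo torsion is a vector bundle that agrees with the pullback of $T_Y$ outside a $D$-trivial set.
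\end{enumerate}
Let $r$ be the rank of $\EE$, and let $\FF_k$ be the reflexive hull of $\Sym^k\EE$. Its rank $\rho_k$ grows like $k^{r-1}$.

\begin{lem}\label{twist}
Let $\xi$ be the tautological class on $\mathbb P(\EE|_A)=\operatorname{Proj}\Sym\EE|_A$. For each $\epsilon>0$, the class $\xi+\epsilon H+\tau D$ is ample for $\tau\gg0$.
\end{lem}

\begin{proof}
Since $\epsilon$ is arbitrary and $\xi$ is relatively ample, it is enough to prove nefness. We check the hypothesis of Lemma \ref{noether} on a subvariety $Z$ of dimension $d$. If $Z$ lies over a point or a curve, the class is ample on $Z$ for large $\tau$, because $D$ is positive on the curves of $A$.

Let $Z$ dominate $A$. For large $k$, the direct image $\mathscr R_k$ of $\OO_Z(k\xi)$ is a quotient of $\Sym^k\EE|_A$. So $c_1(\mathscr R_k).D\ge0$ by (ii), and the leading coefficient gives $\xi^{d-1}.D.Z\ge0$. Hence
\[
(\xi+\epsilon H)^{d-1}.D.Z=\xi^{d-1}.D.Z+(d-1)\epsilon\,\xi^{d-2}.H.D.Z>0,
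\]
and $(\xi+\epsilon H+\tau D)^d.Z>0$ for large $\tau$.

Choose an ample rational class $P$ with $\epsilon H+\tau D-P$ ample and $(\xi+P)^d.Z>0$. By Serre duality and (ii), $H^2(A,\Sym^k\EE(kP))=0$ for large divisible $k$. The same then holds for $\mathscr R_k(kP)$. So $h^0\ge\chi$ for $k(\xi+P)$ on $Z$, and $\xi+P$ is big on $Z$.
\end{proof}

We can now prove the central inequality.

\begin{thm}\label{key}
Let $I\subset\OO_W$ be the ideal of a finite union $Z$ of $D$-trivial curves. For each $k$, let $\QQ_k$ be a quotient of $\FF_k/I^k\FF_k$. Then for every $\eta>0$ we have
\[
\chi(\QQ_k)\ge-\eta\,k^{r+2}
\]
for all sufficiently large and divisible $k$.
\end{thm}

\begin{proof}
Let $E$ be the exceptional Cartier divisor of the blow-up of $I\OO_A$ in $A$. By Lemma \ref{noether}, $\epsilon H+\tau D-E$ is nef for $\tau\gg0$: its square tends to infinity, $-E$ is positive on the exceptional curves, and $D$ is positive on all the others. As $\epsilon$ is arbitrary, it is even ample for $\tau\gg0$.

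Take $\epsilon$ small, then $\tau$ large, and then a rational class $P$ close to $2\epsilon H+2\tau D$. We get an ample class $P$ such that $\xi+P/2$ and $P/2-E$ are ample, while $P.Z$ and $|c_2(\EE).P|$ are as small as we like. Error terms below may depend on $P$.

Let $\GG_k$ be the kernel of $\FF_k\to\QQ_k$, and put $\FF_k^*=\mathscr Hom(\FF_k,\omega_W)$.

\medskip
1. \emph{Vanishing of $H^2$.} The class $\xi+P-E$ is ample on the projective bundle over the blow-up of $A$. Fujita's vanishing theorem gives
\[
H^1\big(A,\,I^k\Sym^k\EE|_A(kP+iH)\big)=0
\]
for all large divisible $k$ and all $i\ge0$. The map $\GG_k|_A\to\FF_k|_A$ has a kernel of finite length, and its image contains $I^k\Sym^k\EE|_A$ with finite colength. So $H^1(A,\GG_k|_A(kP+iH))=0$ as well. Descending from Serre vanishing, one multiple of $H$ at a time, we get $H^2(W,\GG_k(kP))=0$.

The dual of $\EE$ also satisfies (ii), and hence Lemma \ref{twist}. For $\tau$ large, the same argument gives $H^2(W,\FF_k^*(kP))=0$.

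\medskip
2. \emph{A bound for $H^0$.} Let $S\subset W$ be the preimage of a general member of $|mP|$, with $m$ fixed and large. Let $\Gamma\subset S$ be the curve cut out by a second member, and write $k=lm$. By (i), $\FF_k|_\Gamma$ is semistable of degree $0$. So $h^0(\FF_k|_\Gamma(bmP))$ vanishes for $b<0$, and is at most $\rho_k(bm^3P^3+1)$ for $b\ge0$. Restricting first to $S$ and then to $\Gamma$, we find
\[
h^0(\FF_k(kP))\le\sum_{b\le a\le l}h^0(\FF_k|_\Gamma(bmP))\le\tfrac16\rho_kk^3P^3+O(k^{r+1}).
\]
The same estimate holds for $\FF_k^*$, which is semistable of bounded slope on $\Gamma$.

\medskip
3. \emph{Riemann--Roch.} Along $S$ the sheaf $\FF_k$ is locally free, with $c_1=0$ and $\ch_2=-\binom{k+r}{r+1}c_2(\EE)$. Summing $\chi(\FF_k|_S(amP))$ over $1\le a\le l$ gives
\[
\chi(\FF_k(kP))=\chi(\FF_k)+\tfrac16\rho_kk^3P^3-\frac{c_2(\EE).P}{(r+1)!}\,k^{r+2}+O(k^{r+1}).
\]
The same formula holds for $\FF_k^*$, since the factor $\omega_W$ only affects the error term.

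\medskip
4. \emph{Duality.} Since $\FF_k$ is reflexive, $R\mathscr Hom(\FF_k,\omega_W^\bullet)$ has only two cohomology sheaves: $\FF_k^*$ in degree $-3$, and a sheaf of finite length in degree $-2$. Grothendieck duality therefore gives
\[
\chi(\FF_k)+\chi(\FF_k^*)\ge0 .
\]

\medskip
By step 1 we have
\[
\chi(\FF_k(kP))-\chi(\QQ_k(kP))\le h^0(\FF_k(kP)),\qquad\chi(\FF_k^*(kP))\le h^0(\FF_k^*(kP)).
\]
Add these inequalities and insert steps 2, 3 and 4. The terms in $P^3$ cancel, and there remains
\[
\chi(\QQ_k(kP))\ge-\frac{2\,c_2(\EE).P}{(r+1)!}\,k^{r+2}-O(k^{r+1}).
\]
At the generic points of $Z$, the sheaf $\QQ_k$ has length at most $ck^{r+1}$, with $c$ independent of $P$. So
\[
\chi(\QQ_k(kP))-\chi(\QQ_k)\le c\,(P.Z)\,k^{r+2}.
\]
The theorem follows from the choice of $P$.
\end{proof}

\chapter{Neighborhoods of the $D$-trivial curves}\label{ch5}

Let $Z\subset Y'$ be a $D$-trivial curve. Let $w$ be the order of vanishing along the preimage of $Z$ in an orbifold chart at a general point of $Z$. This is a divisorial valuation with center $Z$. Put $I_j=\{w\ge j\}\subset\OO_{Y'}$. Each $I_j/I_{j+1}$ is a torsion-free $\OO_Z$-module, and $\OO/I_m$ has generic length $O(m^2)$.

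If $w'$ is a divisorial valuation whose center is contained in $Z$, then
\begin{equation}\label{izumi}
w\le c\,w'
\end{equation}
on the local ring of that center, for some $c$. If the center is $Z$, this is Izumi's inequality. If it is a point $y$, take a resolution on which $w$ is given by a divisor. Bound $w$ by the order at a point of this divisor over $y$, and apply Izumi's inequality at $y$.

\begin{thm}\label{nosections}
For all $j\ge0$ we have $H^0(Z,\,I_j/I_{j+1}\otimes M)=0$.
\end{thm}

\begin{proof}
Suppose that $s$ is a nonzero section. Put $\EE=\EE_j$, and let $\hat Z$ be a component of $f^{-1}Z$.

A local lift $\tilde s\in I_j\otimes M$ defines a local homomorphism
\[
\theta_0\colon\EE\to f^*M,\qquad\partial\mapsto\partial\tilde s .
\]
It extends across the singular points by reflexivity. At a general point of $\hat Z$, its restriction to $\hat Z$ is nonzero and independent of the lift. This is because operators of order $j$ detect exactly the terms of order at most $j$ along the curve.

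Choose a resolution $\tilde W\to\hat Y$ containing a smooth curve $B$ that maps onto $\hat Z$. A superscript $\circ$ will denote the part over the locus where $\EE$ is locally free. Let $\mathbb V\to\tilde W^\circ$ be the total space of $\mathscr Hom(\EE,M)$. The maps $\theta_0$ lift $B^\circ$ to a smooth curve $B^\theta\subset\mathbb V$. Let $\mathscr N^\circ$ be its conormal bundle.

A local section $\sigma$ of $\FF_k$ is a function on $\mathbb V$ with values in $M^k$, homogeneous of degree $k$ on the fibers. Let $i=\ord\sigma$ be its order of vanishing along $B^\theta$. Its leading term is a local section of $\Sym^i\mathscr N^\circ\otimes M^k$.

\medskip
\emph{The bundle $\mathscr N^\circ$ extends to a bundle $\mathscr N$ on $B$ for which all leading terms are regular.} To see this, fix a point of $B-B^\circ$. Near its image in $\hat Y$, choose a lift $\theta_0$ and generators $\theta_1,\dots,\theta_e$ of $\mathscr Hom(\EE,M)$. The map
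\[
\Phi(y,u)=\theta_0(y)+\sum u_l\theta_l(y),\qquad u\in\mathbb C^e,
\]
is a submersion to $\mathbb V$ for $y\in\tilde W^\circ$, and sends $B^\circ\times0$ to $B^\theta$. So it embeds $\mathscr N^\circ$ into the conormal bundle $\mathscr N'$ of $B\times0$ in $\tilde W\times\mathbb C^e$. Let $\mathscr N$ be the saturation of the image.

The function $\Phi^*\sigma$ is a polynomial in $u$. Its coefficients are regular functions on $\hat Y$ outside a finite set, hence everywhere. So its leading term is regular in $\Sym^i\mathscr N'$, and therefore in the saturated subsheaf $\Sym^i\mathscr N$.

\medskip
Fix $0<\delta\le1$ with $\delta\,\mu_{\max}(\mathscr N)<\frac12H.B$, and put
\[
\QQ_k=\FF_k/\{\sigma:\ord\sigma\ge\delta k\}.
\]
This sheaf is killed by the $k$-th power of the ideal of $\hat Z$. Let $k$ be even. The leading term of a nonzero global section of $\QQ_k(\frac k2H)$ would be a nonzero section of $\Sym^i\mathscr N(-\frac k2H)$ with $i<\delta k$. The choice of $\delta$ excludes this. Hence $\chi(\QQ_k(\frac k2H))\le0$, that is,
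\[
\chi(\QQ_k)\le-\tfrac k2\,(H.\hat Z)\,\ell_k,
\]
where $\ell_k$ is the generic length of $\QQ_k$.

At the generic point of $\hat Z$, trivialize $M$ and choose a basis $e_0,\dots,e_{r-1}$ of $\EE$ with $\theta_0(e_0)=1$ and $\theta_0(e_l)=0$ for $l>0$. Then
\[
\ord\sum_a\sigma_a\,e_0^{k-|a|}e_1^{a_1}\cdots e_{r-1}^{a_{r-1}}=\min_a\big(\ord_B\sigma_a+|a|\big).
\]
The number of multi-indices with $|a|\le\delta k/2$ grows like $k^{r-1}$. By Izumi's inequality for $\ord_B$, each contributes at least $ck^2$ to $\ell_k$. So $\chi(\QQ_k)\le-c'k^{r+2}$ with $c'>0$, contradicting Theorem \ref{key}.
\end{proof}

\begin{cor}\label{few}
There is a constant $c$ such that
\[
h^0(L\otimes\OO/I_m)\le c\,m^2\,(L.Z+1)
\]
for all $m$ and all line bundles $L$ on $Y'$ with $L.Z\ge0$.
\end{cor}

\begin{proof}
Let $\Delta$ be an effective Cartier divisor on $Z$ of degree $L.Z+H.Z+p_a(Z)$. Then $L|_Z(-\Delta)$ embeds into $M|_Z$. By the theorem, $h^0(L\otimes I_j/I_{j+1})$ is at most $\deg\Delta$ times the rank of $I_j/I_{j+1}$. Now sum over $j<m$.
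\end{proof}

\begin{cor}\label{disjoint}
Distinct $D$-trivial curves in $Y'$ are disjoint.
\end{cor}

\begin{proof}
Suppose that $Z$ meets another such curve $Z'$, with ideals $I_k'$. By \eqref{izumi} and Izumi's inequality, $I_k+I_k'$ has colength at least $ck^3$ with $c>0$. By Corollary \ref{few},
\[
\chi\big(\OO/(I_k\cap I_k')\big)=\chi(\OO/I_k)+\chi(\OO/I_k')-\chi\big(\OO/(I_k+I_k')\big)\le O(k^2)-ck^3 .
\]
This contradicts Theorem \ref{key} for $(Y',\OO)$.
\end{proof}

So every connected $D$-trivial closed subset of $U$ is either contained in $q^{-1}Z$ or disjoint from it.

\begin{prop}\label{cube}
Let $G$ be an effective $\mathbb R$-divisor supported in $q^{-1}Z$, and suppose that $-G$ is nef on $q^{-1}Z$. Then $G^3=0$.
\end{prop}

\begin{proof}
We have $G^3=(-G)^2.G\ge0$ and $H.G^2\le0$. By \eqref{izumi} there is an integer $b$ such that functions in $I_{bm}$ vanish on $\lceil mG\rceil$ for all $m$. Corollary \ref{few} then gives
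\[
P^3-\vol(P-G)\le c\,P.Z
\]
for all ample rational classes $P$ on $Y'$, with $c$ independent of $P$. By continuity this also holds for $P=\epsilon H+\tau D$.

We claim that $P-G$ is nef for $\tau\gg0$, and apply Lemma \ref{noether}. The class is big on $U$ for large $\tau$, since $P^3\to\infty$. It is nef on every $D$-trivial subvariety, as such a subvariety lies in $q^{-1}Z$ or misses it. On any other curve its degree tends to infinity. Any other surface $S$ is not $q$-exceptional, so $H.D.S>0$, while $G.D.S=0$. Hence $(P-G)^2.S\to\infty$, and the class becomes big on $S$.

It follows that
\[
\vol(P-G)=(P-G)^3=P^3+3\epsilon H.G^2-G^3\le P^3-G^3 .
\]
So $G^3\le c\,\epsilon H.Z$ for every $\epsilon>0$.
\end{proof}

\chapter{Characterization of projective threefolds with $c_1=0$}\label{ch6}

We need one fact about surfaces. Related statements for log canonical pairs are in \cite{HL}; here the coefficients of $\Delta$ are arbitrary.

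\begin{lem}\label{anti}
Let $S$ be a smooth projective surface with $-K_S\equiv N+\Delta$, where $N$ is a real nef class with $N^2=0$ and $\Delta$ is an effective $\mathbb R$-divisor. Then $N$ is the class of an effective $\mathbb R$-divisor.
\end{lem}

\begin{proof}
Assume $N\ne0$. Contracting a $(-1)$-curve orthogonal to $N$ preserves the hypotheses, so we may assume that there are none. We may also assume that $N$ is not orthogonal to the fiber of a ruling, since it would then be a multiple of that fiber.

For a $(-1)$-curve $e$ outside $\Supp\Delta$ we have $0<N.e=1-\Delta.e$, which leaves only finitely many values for $N.e$. By the cone theorem, $K_S+tN$ is nef for large $t$. But $(K_S+tN).N=-\Delta.N\le0$. By the Hodge index theorem $-K_S\equiv cN$, and $c\ge1$ since $\Delta$ is effective.

So $-K_S$ is nef and nonzero, with $K_S^2=0$. If $S$ is rational, then $h^0(-K_S)\ge1$ by Riemann--Roch. Otherwise $S$ is a geometrically ruled surface over an elliptic curve, with invariant $0$ or $-1$. In the first case $-K_S$ is numerically twice a section. In the second, $|-2K_S|$ is not empty.
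\end{proof}

\begin{thm}
A smooth Moishezon threefold with $K\equiv0$ that satisfies condition 3 is projective.
\end{thm}

\begin{proof}
Suppose not, and keep the notation of the last three chapters. The set $q(p^{-1}C)$ is connected and $D$-trivial. By Corollary \ref{disjoint}, it either lies in a single $D$-trivial curve $Z$, or is a point $Z$ on no such curve. Put
\[
T_U=q^{-1}Z,\qquad T=p(T_U)\supset C .
\]
Every connected $D$-trivial closed subset of $U$ lies in $T_U$ or misses it. This applies to the fibers of $p$, so $T_U=p^{-1}T$, and $T$ has the same property in $Y$.

For $v\in N^1(Y)$, let $v'$ be its pushforward to $Y'$. The class $q^*v'-p^*v$ is represented by a unique $q$-exceptional divisor. Let $G_v$ be the part supported in $T_U$. The rest is disjoint from $T_U$, so
\begin{equation}\label{local}
-G_v\equiv p^*v-q^*v'\qquad\text{on }T_U .
\end{equation}
If $v$ is nef on $T$, then $-G_v$ is $q$-nef, so $G_v\ge0$ by the negativity lemma.

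Using \eqref{dec}, define the nonzero class
\begin{equation}\label{x}
x=C-\sum_{\Gamma_i\subset T}a_i\Gamma_i=\gamma+\sum_{\Gamma_i\cap T=\varnothing}a_i\Gamma_i\ \in\NE(Y).
\end{equation}
Our aim is to represent $x$ by an effective cycle that violates (B).

\medskip
1. \emph{$x.S=0$ for every $D$-trivial surface $S\subset Y$.} If $S$ misses $T$, this follows from the first expression for $x$. If $S\subset T$, we use the second, and must show that $\gamma.S=0$.

Let $A$ be ample on $Y$, and put $P=\epsilon A+\tau D$. The restriction sequences for $S$ give
\[
P^3-\vol(P-S)\le3\int_0^1\vol\big((P-tS)|_S\big)\,dt .
\]
The right side does not depend on $\tau$, and $P^3\to\infty$. So $P-S$ is big for large $\tau$. Hence $0\le\gamma.S\le\epsilon\,\gamma.A$ for every $\epsilon>0$.

\medskip
2. \emph{$Z$ is a curve, and there is a $c\ne0$ with $x.v=c\,v'.Z$ for all $v$.} By step 1 we have $x.v=x.p_*q^*v'$. Suppose that $v'$ is numerically trivial on $Z$. Then the part in $T_U$ of the $p$-exceptional divisor $p^*p_*q^*v'-q^*v'$ is numerically trivial over $Y$, so it is zero. Therefore $p_*q^*v'$ is trivial on $T$, and $x.v=0$. Since $x\ne0$, the claim follows.

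\medskip
3. \emph{If $v$ is nef on $T$, then $v'.Z\ge0$.} Otherwise \eqref{local} reads $-G_v\equiv p^*v+aH$ on $T_U$, with $a>0$. A curve mapping onto $Z$ then has negative degree on $G_v$. So some component of $G_v$ maps onto $Z$, and $H.G_v^2<0$. Hence
\[
G_v^3=(p^*v+aH).(-G_v).G_v\ge-aH.G_v^2>0,
\]
contrary to Proposition \ref{cube}. Taking $v$ ample, we also see that $c>0$.

\medskip
4. \emph{$T$ contains a curve other than the $C_l$.} Otherwise $T$ meets no $D$-trivial surface. Then $Y\dashrightarrow Y'$ is an isomorphism near $T$, and $T=C=Z$ is a connected component of $\bigcup C_l$. By (A) it is contracted to a point of $Y_0$, which is the center of $w$. By Izumi's inequality, the functions near this point give $h^0(\OO/I_m)\ge c'm^3$ with $c'>0$. This contradicts Corollary \ref{few}.

\medskip
5. \emph{A formula for $x$.} By (B) and step 4, there is a class $v$ with $v.C=0$ that is nef on $T$ and not numerically trivial there. From \eqref{x} we get $x.v\le0$. Steps 2 and 3 now force $v'.Z=0$.

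So $G=G_v$ is a nonzero effective divisor with $-G\equiv p^*v$ on $T_U$. A curve in $T_U$ that meets $\Supp G$ must lie in it. Since $T_U$ is connected, $\Supp G=T_U$. In particular $H.G^2<0$.

By Proposition \ref{cube} we have $G^3=0$. Each component $S$ of $G$ has $G^2.S\ge0$, so all these numbers vanish. Hence for every $u\in N^1(Y)$,
\[
-G^2.p^*u=-G^2.q^*u'=\frac{-H.G^2}{H.Z}\;u'.Z .
\]
The divisor $G$ is numerically trivial over $Y$. So $G=p^*G_Y$, where $G_Y=\sum b_SS$ with $b_S>0$ is supported in $T$. By step 2, $x$ is a positive multiple of
\[
-G_Y^2=\sum_Sb_S\;v|_S ,
\]
and each $v|_S$ is nef of square $0$.

\medskip
6. \emph{Conclusion.} Let $\tilde S$ be the minimal resolution of the normalization of a component $S$ of $G_Y$. By adjunction, $K_{\tilde S}+\Delta_0\equiv S|_{\tilde S}$ with $\Delta_0\ge0$. Thus
\[
-K_{\tilde S}\equiv\frac1{b_S}\,v|_{\tilde S}+\frac1{b_S}(G_Y-b_SS)|_{\tilde S}+\Delta_0 .
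\]
By Lemma \ref{anti}, $v|_{\tilde S}$ is the class of an effective divisor $N_S$.

Some $N_S$ is nonzero, since $x\ne0$. It has square $0$, so it is not contracted by the generically finite map from $\tilde S$ to its image in $Y_0$. Its image in $Y$ therefore contains a curve other than the $C_l$. Now $C=x+\sum_{\Gamma_i\subset T}a_i\Gamma_i$ contradicts (B).
\end{proof}

Together with Chapter \ref{ch2}, this proves Theorem \ref{main}.

\begin{remark}
One would like the criterion for all Moishezon manifolds with nef canonical bundle. We have not proved it when $n\ge4$ and $\kappa(X)\le n-3$, unless case c applies. Two parts of our argument are special to dimension 3: the reduction to a smooth flop, and the use of a single vanishing theorem for $H^2$ to control the Euler characteristic.
\end{remark}

\end{document}
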